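\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bra}[2]{\langle#1,#2\rangle}
\newcommand{\dbs}{^{**}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\mathbb F}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\lr}{\Longrightarrow}
\newcommand{\rbar}{\,]{-}\infty,\infty]}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\wh}{\widehat}

\title{The sum theorem for quasidense multifunctions\\ without the bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
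\maketitle

\begin{abstract}\noindent
We give a short proof of Simons's theorem that the sum of two closed, monotone,
quasidense multifunctions from a Banach space $E$ into its dual is closed,
monotone and stably quasidense, under his most general constraint condition.
The earlier proofs pass through an inequality for Fenchel conjugates on
$E^* \times E\dbs$. We replace this passage by a Lagrange multiplier in $E^*$ and
a three--term identity, after which the definition of quasidensity is applied
once to each summand. The proof uses neither conjugates nor the bidual, and so
answers a question of Simons. We also derive the parallel sum theorem from the
same lemmas.
\end{abstract}

\section{Introduction}
There are two parts to this paper. Sections~\ref{QDsec}--\ref{SUMsec} contain a
complete proof of the sum theorem of Simons, \cite[Theorem~8.4]{DENS}, which
appears here, with the same hypotheses and conclusions, as
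Theorem~\ref{SUMthm}. Section~\ref{PARsec} is a supplement on the companion
result for parallel sums, \cite[Theorem~8.8]{DENS}. Nothing in the first part
depends on the second.

Let $E$ be a nonzero real Banach space, and write
$r(x,x^*) := \half\|x\|^2 + \half\|x^*\|^2 + \bra{x}{x^*} \ge 0$. A multifunction
$S\colon E \toto E^*$ is \emph{quasidense} if $r$ has infimum $0$ on every
translate of the graph of $S$. The sum theorem says that, under a constraint
condition weaker than Rockafellar's, the class of closed, monotone, quasidense
multifunctions is preserved by addition. The members of this class are maximally
monotone. The counterexamples in the recent preprints of Yang, \cite{YSUM}, and
Bo\c{t}, \cite{BOT}, show that maximal monotonicity alone is not preserved.

We first describe the earlier proofs. They rest on the condition that a convex
function $f$ on $E \times E^*$ satisfy $f^*(x^*,x\dbs) \ge \bra{x^*}{x\dbs}$ on
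$E^* \times E\dbs$. This dual condition was studied by Marques Alves--Svaiter,
\cite{ASBR,ASNI}, and Voisei--Z\u{a}linescu proved a sum theorem for it in
\cite[Corollary~3.5]{VZ}. In \cite{DENS}, quasidensity is converted into the dual
condition for the Fitzpatrick functions of the two summands (Theorem~5.2 and
Lemmas~7.2--7.3 there). The dual condition is transferred to a partial
inf--convolution $h$ of these functions by the bivariate conjugacy formula of
Simons--Z\u{a}linescu, \cite{SZ}. It is then converted back by Fenchel duality,
and a Cauchy sequence argument is applied to the lower semicontinuous envelope of
$h$ (Theorem~4.4). Finally, the resulting set is identified with the graph of the
sum by means of the ``theorem of the touching conjugate'' (Theorem~4.8). The
later treatment in \cite{ALONE} dispenses with Banach SN spaces, but keeps the
dual condition. Simons asked in the introduction to \cite{DENS}, and again in
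\cite{QDMM} and \cite{ALONE}, whether the sum theorem can be proved without
$E\dbs$. We know of no earlier proof that does this.

The new step in this paper is as follows. We separate only in $E$, which gives a
multiplier $u^* \in E^*$. What then has to be shown is that the left side of the
identity
\begin{equation}\label{KEY}
\left.\begin{aligned}
\bra{s}{s^* - u^*} &+ \bra{t}{t^* + u^*} + \half\|s\|^2 + \half\|s^* + t^*\|^2\\
&= r(s,s^* - u^*) + r(t,s^* + t^*) - r(t,s^* - u^*)
\end{aligned}\right\}
\end{equation}
has infimum at most $0$ as $(s,s^*)$ and $(t,t^*)$ run through the graphs of the
two summands. The right side makes this evident: choose $(s,s^*)$ to make the
first term small, \emph{then} choose $(t,t^*)$ to make the second term small, and
discard the third. This removes the dual condition, both conversions and the
bivariate formula. The same separation also identifies the graph of the sum, so
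we do not need the envelope or the touching conjugate either.

The other ingredients are not new. We keep the function $h$, for which see
\cite{SZ}. Section~\ref{QDsec} contains the definitions and the one property of
the Fitzpatrick function that we use. Section~\ref{TOOLsec} contains a classical
multiplier rule and a version of the Cauchy sequence argument. We prove all three
of these, so that the only results assumed are Baire's theorem, the Hahn--Banach
theorem, and the existence of a continuous subgradient for a convex function that
is finite at a point and bounded above near it.

\section{Quasidensity and the Fitzpatrick function}\label{QDsec}
Let $B := E \times E^*$, normed by $\|(x,x^*)\|^2 := \|x\|^2 + \|x^*\|^2$, with
projections $\pi_1$ onto $E$ and $\pi_2$ onto $E^*$. Let
$q(x,x^*) := \bra{x}{x^*}$, so that $r = \half\|\cdot\|^2 + q \ge 0$. (These
functions are called $q_L$ and $r_L$ in \cite{DENS}.) Both are even, and
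Lipschitz on bounded sets. For $c,d \in B$, the function
$q(\cdot - d) - q(\cdot - c)$ is continuous and affine. For $b,d \in B$ and
$\theta \in \RR$,
\begin{equation}\label{QUAD}
q\big((1 - \theta)b + \theta d\big)
= (1 - \theta)q(b) + \theta q(d) - \theta(1 - \theta)q(b - d).
\end{equation}
The set on which a function $f$ with values in $\rbar$ is finite is denoted by
$\dom f$.

\begin{definition}\label{QDdef}
A set $A \subset B$ is \emph{monotone} if $q(a - a') \ge 0$ for all $a,a' \in A$.
It is \emph{quasidense} if $\inf r(A - c) = 0$ for all $c \in B$. It is
\emph{stably quasidense} if every $c \in B$ admits a constant $K$ for which
$$\inf\{r(a - c)\colon a \in A,\ \|a - c\| \le K\} = 0.$$
The graph, domain and range of $S\colon E \toto E^*$ are denoted by $G(S)$,
$D(S)$ and $R(S)$. We apply these three adjectives, and also ``closed'', to $S$
when they apply to $G(S)$.
\end{definition}

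\begin{definition}[See Fitzpatrick, \cite{FITZ}]\label{PHIdef}
If $G(S) \ne \emptyset$, we put
$$\varphi_S(x,x^*) := \sup\nolimits_{(s,s^*) \in G(S)}
\big[\bra{s}{x^*} + \bra{x}{s^*} - \bra{s}{s^*}\big].$$
This function is convex and lower semicontinuous. We write
$\delta_S := \varphi_S - q$, so that, for all $b \in B$,
\begin{equation}\label{DELTA}
\delta_S(b) = -\inf q\big(G(S) - b\big).
\end{equation}
\end{definition}

The proof of Lemma~\ref{PHIlem} is essentially that of \cite[Lemma~4.7]{DENS}.
The distance estimate in it is stated explicitly in Yang, \cite{YHAR}.

\begin{lemma}\label{PHIlem}
If $S$ is closed, monotone and quasidense then $\delta_S \ge 0$ on $B$, and
$\delta_S(b) = 0$ exactly when $b \in G(S)$.
\end{lemma}
\begin{proof}
For $b \in B$ and $a \in G(S)$, \eqref{DELTA} gives
$$\half\|a - b\|^2 = r(a - b) - q(a - b) \le r(a - b) + \delta_S(b).$$
By quasidensity, $\half\dist(b,G(S))^2 \le \delta_S(b)$. Since $G(S)$ is closed,
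$\delta_S > 0$ outside $G(S)$. By monotonicity, $\delta_S = 0$ on $G(S)$.
\end{proof}

\section{Multipliers and Cauchy sequences}\label{TOOLsec}
Our first tool is the Lagrange multiplier rule of convex programming. For results
of this kind, see Robinson, \cite{ROB}, Attouch--Brezis, \cite{AB}, or
Z\u{a}linescu, \cite[Sections~2.7--2.8]{ZBOOK}. The proof is the usual open
mapping argument.

\begin{lemma}[A multiplier rule]\label{MULTlem}
Let $Z$ and $X$ be Banach spaces, $F\colon Z \to \rbar$ be convex and lower
semicontinuous, and $\Lambda\colon Z \to X$ be continuous and linear. Suppose that
$Y := \bigcup_{\lambda > 0}\lambda\Lambda(\dom F)$ is a closed subspace of $X$,
and that $F \ge 0$ on $\ker\Lambda$. Then there exists $u^* \in X^*$ such that
$F(z) \ge \bra{\Lambda z}{u^*}$ for all $z \in Z$.
\end{lemma}
\begin{proof}
Since $0 \in Y$, $\dom F$ meets $\ker\Lambda$. Translating by a common point, we
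may suppose that $0 \in \dom F$. The closed convex set
$$C := \{z \in Z\colon \|z\| \le 1,\ F(z) \le F(0) + 1\}$$
contains all small positive multiples of each point of $\dom F$. Thus
$\Lambda(C)$ is convex and absorbing in $Y$ and, by Baire's theorem, its closure
contains a ball $\{y \in Y\colon \|y\| \le 2\rho\}$ with $\rho > 0$. If $y \in Y$
and $\|y\| \le \rho$, we can therefore choose $z_1,z_2,\ldots \in C$ in turn so
that $\|y - \sum_{j \le n}2^{-j}\Lambda z_j\| \le 2^{-n}\rho$. Then
$y = \Lambda\big(\sum_j 2^{-j}z_j\big) \in \Lambda(C)$.

It follows that the convex function $p(y) := \inf\{F(z)\colon \Lambda z = y\}$ on
$Y$ is bounded above near $0$. Also $p(0) \ge 0$. So $p$ has a continuous
subgradient at $0$, which we extend to $u^* \in X^*$. For all $z \in \dom F$,
$F(z) \ge p(\Lambda z) \ge \bra{\Lambda z}{u^*}$.
\end{proof}

Our second tool turns approximate solutions into exact ones. The iteration comes
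from Marques Alves--Svaiter, \cite{ASBR}, Voisei--Z\u{a}linescu,
\cite[Theorem~2.12]{VZ}, and \cite[Theorem~4.4]{DENS}, and \eqref{TWO} is
equivalent to the inequality in \cite[Remark~2.6]{DENS}. We describe the limits
by a system of inequalities, which makes lower semicontinuity unnecessary.

\begin{lemma}[Passage to the limit]\label{LIMlem}
Let $\delta\colon B \to [0,\infty]$, let $\delta + q$ be convex, and suppose that
\begin{equation}\label{APPROX}
\text{for all } c \in B,\quad
\inf\nolimits_{b \in B}\big[\delta(b) + r(b - c)\big] = 0.
\end{equation}
Then the set
$M_\delta := \{a \in B\colon \delta(d) + q(d - a) \ge 0 \text{ for all } d \in B\}$
is closed and stably quasidense.
\end{lemma}
\begin{proof}
$M_\delta$ is closed because $q$ is continuous. Let $b,d \in B$ and
$0 < \theta < 1$. From \eqref{QUAD} and the convexity of $\delta + q$,
$$0 \le \delta\big((1 - \theta)b + \theta d\big)
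\le (1 - \theta)\delta(b) + \theta\delta(d) + \theta(1 - \theta)q(b - d),$$
and so
\begin{equation}\label{TWO}
-q(b - d) \le \delta(b)/\theta + \delta(d)/(1 - \theta).
\end{equation}

Let $c \in B$ and $0 < \eps \le 1$. Starting from $b_0 := c$, use \eqref{APPROX}
to choose $b_1,b_2,\ldots$ with
$\delta(b_n) + r(b_n - b_{n - 1}) \le 4^{-n}\eps^2$. For $n \ge 1$, \eqref{TWO}
with $\theta = \half$ gives
$$\half\|b_{n + 1} - b_n\|^2
\le r(b_{n + 1} - b_n) + 2\delta(b_{n + 1}) + 2\delta(b_n)
\le {\textstyle\frac52}\,4^{-n}\eps^2.$$
Thus $b_n$ converges to a point $a$ with $\|a - b_1\| \le 3\eps$. Putting
$b = b_n$ in \eqref{TWO}, and letting first $n \to \infty$ and then
$\theta \to 0$, we see that $a \in M_\delta$.

Now fix $d \in \dom\delta$, independently of $\eps$. From \eqref{TWO} again,
\begin{align*}
\half\|b_1 - c\|^2 &= r(b_1 - c) - q(b_1 - d) + \big[q(b_1 - d) - q(b_1 - c)\big]\\
&\le \half + 2\delta(d) + \big[q(b_1 - d) - q(b_1 - c)\big].
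\end{align*}
The bracket is a continuous affine function of $b_1$, so $\|b_1 - c\| \le K$ for
some $K$ independent of $\eps$. Hence $\|a - c\| \le K + 3$. If $\ell$ is a
Lipschitz constant for $r$ on the ball with center $0$ and radius $K + 3$, then
$r(a - c) \le r(b_1 - c) + 3\ell\eps \le \eps^2 + 3\ell\eps$. Since $\eps$ can be
arbitrarily small, $M_\delta$ is stably quasidense.
\end{proof}

\section{The sum theorem}\label{SUMsec}
We can now prove the main result, which is \cite[Theorem~8.4]{DENS}.

\begin{theorem}[The sum theorem]\label{SUMthm}
For closed, monotone, quasidense multifunctions $S,T\colon E \toto E^*$, each of
the following statements implies the next.
\par\smallskip\noindent
{\rm(a)}\enspace One of $D(S)$ and $D(T)$ meets the interior of the other.
\par\smallskip\noindent
{\rm(b)}\enspace $\bigcup_{\lambda > 0}\lambda[D(S) - D(T)] = E$.
\par\smallskip\noindent
{\rm(c)}\enspace
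$\bigcup_{\lambda > 0}\lambda[\pi_1\dom\varphi_S - \pi_1\dom\varphi_T]$ is a
closed subspace of $E$.
\par\smallskip\noindent
{\rm(d)}\enspace $S + T$ is closed, monotone and stably quasidense.
\end{theorem}
\begin{proof}
If (a) holds then $D(S) - D(T)$ is a neighborhood of $0$, which gives (b). By
Lemma~\ref{PHIlem}, $G(S) \subset \dom\varphi_S$ and
$G(T) \subset \dom\varphi_T$, so (b)$\lr$(c).

Assume (c). Obviously, $S + T$ is monotone. Let
$$\delta(x,x^*) := \inf\{\delta_S(x,s^*) + \delta_T(x,t^*)\colon s^* + t^* = x^*\}$$
and $h := \delta + q$. Then $\delta \ge 0$ by Lemma~\ref{PHIlem}, and $h$ is
convex because
$$h(x,x^*) = \inf\{\varphi_S(x,s^*) + \varphi_T(x,t^*)\colon s^* + t^* = x^*\}.$$
By Lemma~\ref{LIMlem}, it suffices to prove \eqref{APPROX} and the equality
$M_\delta = G(S + T)$.

Given $c = (w,w^*) \in B$, replace $G(S)$ by $G(S) - c$ and $G(T)$ by
$G(T) - (w,0)$. By \eqref{DELTA}, this preserves the hypotheses, including (c),
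replaces $\delta$ by $\delta(\cdot + c)$, and translates both $M_\delta$ and
$G(S + T)$ by $-c$. So we only have to check the two assertions at the origin,
where they read
\begin{gather}
\inf\nolimits_B\big[h + \half\|\cdot\|^2\big] \le 0,\label{FIRST}\\
h \ge 0 \text{ on } B \iff 0 \in (S + T)(0).\label{SECOND}
\end{gather}

Both will follow from one observation. Let $k\colon B \to \RR$ be continuous and
convex, with $h + k \ge 0$ on $B$. By (c), Lemma~\ref{MULTlem} applies on
$Z := B \times B$, with $X := E$, to
$$F(s,s^*,t,t^*) := \varphi_S(s,s^*) + \varphi_T(t,t^*) + k(s,s^* + t^*)$$
and $\Lambda(s,s^*,t,t^*) := s - t$. Since $\varphi_S = q$ on $G(S)$ and
$\varphi_T = q$ on $G(T)$, we obtain $u^* \in E^*$ such that, for all
$(s,s^*) \in G(S)$ and $(t,t^*) \in G(T)$,
\begin{equation}\label{SEP}
\bra{s}{s^* - u^*} + \bra{t}{t^* + u^*} + k(s,s^* + t^*) \ge 0.
\end{equation}

To prove \eqref{FIRST}, let $m \in \RR$ be a lower bound for
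$h + \half\|\cdot\|^2$, and take $k := \half\|\cdot\|^2 - m$. Expanding the
definition of $r$, we have
$$r(t,s^* + t^*) - r(t,s^* - u^*)
= \bra{t}{t^* + u^*} + \half\|s^* + t^*\|^2 - \half\|s^* - u^*\|^2,$$
and adding $r(s,s^* - u^*)$ to both sides gives \eqref{KEY}. Since
$r(t,s^* - u^*) \ge 0$, \eqref{SEP} and \eqref{KEY} imply that, for all
$(s,s^*) \in G(S)$ and $(t,t^*) \in G(T)$,
$$m \le r(s,s^* - u^*) + r(t,s^* + t^*).$$
Let $\eps > 0$. The quasidensity of $S$, at the point $(0,u^*)$, provides
$(s,s^*) \in G(S)$ with $r(s,s^* - u^*) < \eps$. The quasidensity of $T$, at the
point $(0,-s^*)$, then provides $(t,t^*) \in G(T)$ with $r(t,s^* + t^*) < \eps$.
So $m < 2\eps$. Thus $m \le 0$, which proves \eqref{FIRST}.

To prove \eqref{SECOND}, suppose that $h \ge 0$, and take $k := 0$. Passing to
the infimum in \eqref{SEP} and using \eqref{DELTA}, we get
$\delta_S(0,u^*) + \delta_T(0,-u^*) \le 0$. By Lemma~\ref{PHIlem}, $u^* \in S(0)$
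and $-u^* \in T(0)$. Conversely, if $u^* \in S(0)$ and $-u^* \in T(0)$ then, by
Definition~\ref{PHIdef}, $\varphi_S(x,s^*) \ge \bra{x}{u^*}$ and
$\varphi_T(x,t^*) \ge -\bra{x}{u^*}$ for all $x$, $s^*$ and $t^*$, and so
$h \ge 0$.
\end{proof}

\begin{remark}
If $E$ is a Hilbert space then $r(x,x^*) = \half\|x + x^*\|^2$, and the two
choices in the proof of \eqref{FIRST} can be made exactly:
$s = (I + S)^{-1}u^*$ and $t = (I + T)^{-1}(-s^*)$. The use of one resolvent
after another is familiar from splitting methods, such as those of
Lions--Mercier, \cite{LM}. In our argument each is used only once, and
\eqref{KEY} holds for an arbitrary norm.
\end{remark}

\begin{remark}
It is shown in \cite{QDMM} that closed, monotone, quasidense multifunctions are of
type (FPV). That proof depends on $E\dbs$ only through the sum theorem, so this
result now also has a proof without the bidual.
\end{remark}

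\section{The parallel sum theorem}\label{PARsec}
In this section the bidual is unavoidable, since it occurs in the statement of
the theorem. We claim no new idea here: the duality argument is the known one,
and our purpose is to show that Section~\ref{TOOLsec} covers this case too. Let
$\wh x$ denote the canonical image in $E\dbs$ of $x \in E$.

\begin{definition}[See {\cite[Definition~8.5]{DENS}}]
Let $S$ be closed, monotone and quasidense. For $(y^*,y\dbs) \in E^* \times E\dbs$,
put
$${\varphi_S}^*(y^*,y\dbs) := \sup\nolimits_{(x,x^*) \in B}
\big[\bra{x}{y^*} + \bra{x^*}{y\dbs} - \varphi_S(x,x^*)\big].$$
The \emph{Fitzpatrick extension} $S^\F\colon E^* \toto E\dbs$ is the multifunction
whose graph is the set on which ${\varphi_S}^*(y^*,y\dbs) = \bra{y^*}{y\dbs}$.
\end{definition}

The next lemma is contained in \cite{DENS}. The proof of (a) follows
\cite[Section~3]{ALONE}.

\begin{lemma}\label{EXTlem}
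Let $S$ be closed, monotone and quasidense.
\par\smallskip\noindent
{\rm(a)}\enspace ${\varphi_S}^*(y^*,y\dbs) \ge \bra{y^*}{y\dbs}$ for all
$(y^*,y\dbs) \in E^* \times E\dbs$.
\par\smallskip\noindent
{\rm(b)}\enspace For $(x,x^*) \in B$, $\wh x \in S^\F(x^*)$ exactly when
$x^* \in S(x)$.
\end{lemma}
\begin{proof}
(a)\enspace Let $\eps > 0$. By the definition of $\|y\dbs\|$, there exists
$z^* \in E^*$ with $\half\|z^*\|^2 + \half\|y\dbs\|^2 + \bra{z^*}{y\dbs} < \eps$.
Choose $(s,s^*) \in G(S)$ with $r(s,e^*) < \eps$, where $e^* := s^* - y^* + z^*$.
Since $\varphi_S(s,s^*) = \bra{s}{s^*}$,
\begin{align*}
\bra{y^*}{y\dbs} - {\varphi_S}^*(y^*,y\dbs) &\le \bra{s^* - y^*}{\wh s - y\dbs}\\
&= \bra{s}{e^*} + \bra{z^*}{y\dbs} - \bra{s}{z^*} - \bra{e^*}{y\dbs}\\
&\le r(s,e^*) + \half\|z^*\|^2 + \half\|y\dbs\|^2 + \bra{z^*}{y\dbs} < 2\eps.
\end{align*}
(b)\enspace With $c := (x,x^*)$, we have
${\varphi_S}^*(x^*,\wh x) - q(c) = \sup_{b \in B}[-q(b - c) - \delta_S(b)]$. If
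$c \in G(S)$ then this supremum is $0$, by \eqref{DELTA} and (a). Conversely, if
it is $0$ then, restricting $b$ to $G(S)$, we get $\delta_S(c) \le 0$, and so
$c \in G(S)$.
\end{proof}

\begin{theorem}[The parallel sum theorem]\label{PARthm}
For closed, monotone, quasidense multifunctions $S,T\colon E \toto E^*$, each of
the following statements implies the next.
\par\smallskip\noindent
{\rm(a)}\enspace One of $R(S)$ and $R(T)$ meets the interior of the other.
\par\smallskip\noindent
{\rm(b)}\enspace $\bigcup_{\lambda > 0}\lambda[R(S) - R(T)] = E^*$.
\par\smallskip\noindent
{\rm(c)}\enspace
$\bigcup_{\lambda > 0}\lambda[\pi_2\dom\varphi_S - \pi_2\dom\varphi_T]$ is a
closed subspace of $E^*$.
\par\smallskip\noindent
{\rm(d)}\enspace The multifunction $P\colon y \mapsto (S^\F + T^\F)^{-1}(\wh y)$ is
closed, monotone and stably quasidense.
\par\smallskip\noindent
{\rm(e)}\enspace Provided that $G(T^\F) = \{(t^*,\wh t\,)\colon (t,t^*) \in G(T)\}$,
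the parallel sum $(S^{-1} + T^{-1})^{-1}$ is closed, monotone and stably
quasidense.
\end{theorem}
\begin{proof}
The implications (a)$\lr$(b)$\lr$(c) follow as in Theorem~\ref{SUMthm}. Assume
(c), and let
$$\delta(x,x^*) := \inf\{\delta_S(s,x^*) + \delta_T(t,x^*)\colon s + t = x\}.$$
As before, $\delta \ge 0$ and $h := \delta + q$ is convex.

We first prove \eqref{APPROX}. If $c = (w,w^*)$, we translate $G(S)$ by $-c$ and
$G(T)$ by $-(0,w^*)$, and so reduce to the case $c = 0$. Let $m \in \RR$ be a
lower bound for $h + \half\|\cdot\|^2$. On $B \times B \times B$, put
\begin{gather*}
F := \varphi_S(s,s^*) + \varphi_T(t,t^*) + \half\|(x,x^*)\|^2 - m,\\
\Lambda := (s + t - x,\ s^* - x^*,\ t^* - x^*).
\end{gather*}
Then $\Lambda(\dom F)$ consists of all $(v,v_1^*,v_2^*) \in E \times E^* \times E^*$
such that $v_1^* - v_2^* \in \pi_2\dom\varphi_S - \pi_2\dom\varphi_T$. By (c),
Lemma~\ref{MULTlem} gives a multiplier $(y^*,u\dbs,v\dbs)$. Taking the infimum
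over all six variables in the resulting inequality, we get
$$m \le -{\varphi_S}^*(y^*,u\dbs) - {\varphi_T}^*(y^*,v\dbs)
- \half\|y^*\|^2 - \half\|u\dbs + v\dbs\|^2.$$
By Lemma~\ref{EXTlem}(a), the right side is at most $0$. This proves
\eqref{APPROX}, and so $M_\delta$ is closed and stably quasidense by
Lemma~\ref{LIMlem}.

Next, let $a,a' \in M_\delta$, and choose $b_n$ with
$\delta(b_n) + r(b_n - a) \to 0$. Since $a \in M_\delta$,
$\half\|b_n - a\|^2 \le \delta(b_n) + r(b_n - a)$. Thus $b_n \to a$ and
$\delta(b_n) \to 0$, from which
$q(a - a') = \lim_n[\delta(b_n) + q(b_n - a')] \ge 0$. So $M_\delta$ is monotone.

Finally, $(y,y^*) \in M_\delta$ exactly when the function
$$\varphi_S(s,s^*) + \varphi_T(t,t^*) - \bra{s + t}{y^*} - \bra{y}{s^*} + \bra{y}{y^*}$$
on $B \times B$ is nonnegative wherever $s^* = t^*$. By (c) and
Lemma~\ref{MULTlem}, this happens exactly when it dominates
$\bra{t^* - s^*}{z\dbs}$ for some $z\dbs \in E\dbs$, that is, when
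$${\varphi_S}^*(y^*,\wh y - z\dbs) + {\varphi_T}^*(y^*,z\dbs) \le \bra{y}{y^*}.$$
By Lemma~\ref{EXTlem}(a), this inequality is equivalent to
\begin{equation}\label{SPLIT}
\wh y - z\dbs \in S^\F(y^*) \quad\text{and}\quad z\dbs \in T^\F(y^*).
\end{equation}
Thus $M_\delta = G(P)$, which gives (d).

Under the proviso in (e), Lemma~\ref{EXTlem}(b) shows that \eqref{SPLIT} holds
exactly when $z\dbs = \wh t$ for some $t \in E$ with $y^* \in S(y - t)$ and
$y^* \in T(t)$. So $P = (S^{-1} + T^{-1})^{-1}$, and (d)$\lr$(e).
\end{proof}

\end{document}
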